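\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\newcommand\Gr{\operatorname{Gr}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\begin{document}

\title{Prequantizing non-linear Grassmannians with cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller and Vizman proved that a closed integral $(n+2)$--form on a manifold
$M$ induces the curvature of a principal $S^1$--bundle over the non-linear
Grassmannian $\Gr_n(M)$. We give a short self-contained proof. As a set
the bundle is $\Gr_n(M)\times S^1$, and its charts come from the fact that a
tubular neighborhood of an $n$--dimensional submanifold has no cohomology
above degree $n$. The holonomy can be read off from the construction.
\end{abstract}

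\maketitle

\section{Introduction}

Let $M$ be a smooth manifold, and write $\Gr_n(M)$ for the Fr\'echet manifold
of its closed oriented submanifolds of dimension $n$. Integrating over these
submanifolds turns a closed $(n+2)$--form $\alpha$ on $M$ into a $2$--form
$\tilde\alpha$ on $\Gr_n(M)$. The main theorem of Haller and Vizman
\cite[Theorem~1]{HV04} says that for integral $\alpha$ this $2$--form is the
curvature of a connection on a principal $S^1$--bundle. Their central
extensions and prequantizable coadjoint orbits are obtained from this bundle.
Our aim is a simpler proof of its existence.

Let us recall the known constructions. For volume forms the subject goes back
to Brylinski \cite{B93} and Ismagilov \cite{I96}. The proof in \cite{HV04}
concentrates $\alpha$ near a skeleton of a triangulation, moves submanifolds
off the skeleton by transversality, and obtains transition functions from
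two-parameter families of diffeomorphisms. Diez, Janssens, Neeb and Vizman
\cite{DJNV24} integrate a differential character along the fibers of the
tautological bundle over $\Gr_n(M)$. Their deduction is brief, but it rests on
two substantial results, both applied to infinite dimensional manifolds:
fiber integration of differential characters \cite{BB14}, and the realization
of every character of degree one by a circle bundle. Chern and Ishida
\cite{CI25} give a geometric model, with structure group
$S^1\times H^1(M;\Z)$, for null-homologous submanifolds of codimension two.

The proof below uses none of these tools. Integrality means that $\alpha$,
read modulo $\Z$, is the coboundary of a singular cochain $\chi$ on $M$. On a
tubular neighborhood of an $n$--dimensional submanifold, $\alpha$ has a
primitive $\lambda$, and $\lambda-\chi$ has a primitive $b$, both for reasons of
dimension. Then $\tilde\lambda$ is the local connection form, and evaluating
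$b$ on fundamental cycles gives the local trivialization. The transition
functions are differences of these evaluations, so there is no cocycle
condition to check. Their smoothness follows by taking one more primitive.
All cohomology is computed on open subsets of $M$, and the only thing we need
to know about $\Gr_n(M)$ is its standard atlas.

The ingredients are not new. Cochains like $\chi$ represent the differential
characters of Cheeger and Simons \cite{CS85}; working with cochains and their
trivializations is the point of view of Hopkins and Singer \cite{HS05}.
Brylinski \cite{B93} builds line bundles over loop spaces from trivializations
of a gerbe along loops. The idea of making a fiber out of a cochain and the
fundamental cycles of a manifold appears in Freed and Quinn \cite{FQ93}, and
Turner \cite{T04} describes differential characters in a related way. What we
add is that on tubular neighborhoods these ideas give the smooth bundle and its
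connection directly.

The proof is complete in section~\ref{grass}. In section~\ref{holo} we compute
the holonomy.

\section{Non-linear Grassmannians}\label{grass}

In what follows $M$ is a finite dimensional smooth manifold without boundary,
$n\geq0$, and $S^1=\R/\Z$ is written additively. For open $U\subseteq M$ let
$\Gr_n(U)$ be the set of compact oriented $n$--dimensional submanifolds of $U$
without boundary. They need not be connected.

We recall the atlas, see \cite[Section~44]{KM97}. By a \emph{tube} around
$N\in\Gr_n(M)$ we mean an open tubular neighborhood $W$, identified with the
total space of the normal bundle $TN^\perp=TM|_N/TN$. Every neighborhood of
$N$ contains a tube. The map
$$
\Gamma(TN^\perp)\to\Gr_n(M),\qquad s\mapsto s(N)\subseteq W,
$$
with $s(N)$ oriented by $s$, parametrizes an open neighborhood of $N$, and
these maps are the charts of $\Gr_n(M)$. In particular each $\Gr_n(U)$ is
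open. A form $\beta\in\Omega^{n+p}(U)$ induces a $p$--form on $\Gr_n(U)$,
$$
\tilde\beta_N(Y_1,\dotsc,Y_p):=\int_Ni_{Y_p}\cdots i_{Y_1}\beta,
\qquad Y_j\in\Gamma(TN^\perp).
$$
The next lemma is well known, see \cite[Lemma~1]{HV04}. We include the usual
computation.

\begin{lemm}\label{dtilde}
The form $\tilde\beta$ is smooth. If $\beta$ has degree $n$ or $n+1$, then
$d\tilde\beta=\widetilde{d\beta}$.
\end{lemm}

\begin{proof}
Work in the chart given by a tube $W\subseteq U$ around $N$. Regard sections
$X,Y,Y_j$ of $TN^\perp$ also as vertical vector fields on $W$, constant along
the fibers. These fields commute, and their flows are translations. In the
chart we have
$\tilde\beta_s(Y_1,\dotsc,Y_p)=\int_Ns^*i_{Y_p}\cdots i_{Y_1}\beta$, which is
smooth by differentiation under the integral sign. In degree $n$, Cartan's
formula and Stokes' theorem give
$$
(d\tilde\beta)_s(X)=\frac d{dt}\Big|_0\int_N(s+tX)^*\beta
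=\int_Ns^*L_X\beta=\int_Ns^*i_Xd\beta.
$$
In degree $n+1$ we differentiate in the same way and use $L_Xi_Y=i_YL_X$:
\begin{align*}
(d\tilde\beta)_s(X,Y)&=\int_Ns^*(L_Xi_Y\beta-L_Yi_X\beta)\\
&=\int_Ns^*(i_Yi_Xd\beta-di_Yi_X\beta)=\int_Ns^*i_Yi_Xd\beta.\qedhere
\end{align*}
\end{proof}

All chains will be smooth singular chains with integer coefficients. They
compute singular homology, hence singular cohomology with any coefficients, and
integration over them induces the de~Rham isomorphism, see
\cite[Chapter~18]{L13}. A $j$--form $\beta$ on $U$ defines a cochain
$$
\bar\beta\in C^j(U;S^1),\qquad\bar\beta(c):=\int_c\beta\mod\Z,
$$
and $\delta\bar\beta=\overline{d\beta}$ by Stokes' theorem. A tube $W$
deformation retracts onto an $n$--dimensional manifold, so
\begin{equation}\label{vanish}
H^j(W;\R)=0\quad\text{and}\quad H^j(W;S^1)=0\qquad\text{for all $j>n$.}
\end{equation}

We can now prove \cite[Theorem~1]{HV04}, where the degree $n+2$ is called $k$.
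We do not need $M$ to be compact or connected.

\begin{theo}\label{main}
Suppose $\alpha\in\Omega^{n+2}(M)$ is closed and its class lies in the image
of $H^{n+2}(M;\Z)\to H^{n+2}(M;\R)$. Then $\tilde\alpha$ is the curvature of a
principal connection $\eta$ on a smooth principal $S^1$--bundle
$\pi:\mathcal P\to\Gr_n(M)$.
\end{theo}

\begin{proof}
By assumption, integration of $\alpha$ is the sum of an integer cocycle and a
real coboundary. Reducing modulo $\Z$ we find $\chi\in C^{n+1}(M;S^1)$ with
$\delta\chi=\bar\alpha$.

For every tube $U$, use \eqref{vanish} to choose first
$\lambda_U\in\Omega^{n+1}(U)$ and then $b_U\in C^n(U;S^1)$ such that on $U$
\begin{equation}\label{prim}
d\lambda_U=\alpha,\qquad\delta b_U=\bar\lambda_U-\chi.
\end{equation}
The second choice is possible because
$\delta(\bar\lambda_U-\chi)=\bar\alpha-\bar\alpha=0$. For every
$N\in\Gr_n(M)$ choose a cycle $z_N$ in $N$ representing the fundamental class.
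No continuity in $N$ is required.

Let $\mathcal P$ be the \emph{set} $\Gr_n(M)\times S^1$, with $\pi$ the first
projection and $S^1$ acting on the second factor. The open sets $\Gr_n(U)$,
for tubes $U$, cover $\Gr_n(M)$. Over $\Gr_n(U)$ we take
$$
\theta_U(N,\theta):=\theta-b_U(z_N)
$$
as fiber coordinate. For two tubes $U$ and $V$ we have
$\theta_U-\theta_V=f_{UV}\circ\pi$, where
$$
f_{UV}:\Gr_n(U\cap V)\to S^1,\qquad f_{UV}(N):=(b_V-b_U)(z_N).
$$
We claim that $f_{UV}$ is smooth and
\begin{equation}\label{trans}
df_{UV}=\tilde\lambda_V-\tilde\lambda_U.
\end{equation}

To see this near a given $N$, take a tube $W\subseteq U\cap V$ around $N$. The
$(n+1)$--form $\lambda_V-\lambda_U$ is closed, so by \eqref{vanish} it equals
$d\gamma$ on $W$ for some $\gamma\in\Omega^n(W)$. By \eqref{prim},
$$
u:=b_V-b_U-\bar\gamma\in C^n(W;S^1)
$$
is a cocycle. Every section $s:N\to W$ is homotopic to the zero section, so
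$z_{s(N)}$ and $z_N$ are homologous in $W$, and $u$ takes the same value on
them. Thus, throughout the chart around $N$,
$$
f_{UV}(s(N))=\tilde\gamma(s(N))+u(z_N)\mod\Z.
$$
The last term is constant, and the claim follows from Lemma~\ref{dtilde}.

So the equivariant bijections
$(\pi,\theta_U):\pi^{-1}(\Gr_n(U))\to\Gr_n(U)\times S^1$ are smoothly
compatible, and they make $\mathcal P$ a smooth principal $S^1$--bundle. By
\eqref{trans} the connection forms
$$
\eta_U:=d\theta_U+\pi^*\tilde\lambda_U
$$
agree on overlaps, and hence define a principal connection $\eta$. Finally
Lemma~\ref{dtilde} and \eqref{prim} give $d\eta=\pi^*\tilde\alpha$.
\end{proof}

\begin{exam}
If $\alpha=d\lambda$ is exact, we may take $\chi=\bar\lambda$,
$\lambda_U=\lambda|_U$ and $b_U=0$. Then $\mathcal P$ is the product bundle and
$\eta=d\theta+\pi^*\tilde\lambda$. In general the functions
$N\mapsto b_U(z_N)$ are not continuous, although their differences are smooth.
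This is how $\mathcal P$ can be a product as a set and non-trivial as a bundle.
\end{exam}

\section{Holonomy}\label{holo}

We keep the notation of the proof above. A smooth loop $(N_t)_{t\in S^1}$ in
$\Gr_n(M)$ sweeps out the closed $(n+1)$--dimensional manifold
$$
\Sigma:=\{(t,x)\in S^1\times M:x\in N_t\}.
$$
We orient it by the direction of $t$ followed by the orientation of $N_t$, and
denote the projection to $M$ by $q$.

\begin{prop}\label{hol}
Parallel transport around the loop is translation by $-\chi(q_*z)$, where $z$
is any fundamental cycle of $\Sigma$.
\end{prop}

\begin{proof}
The form $q^*\alpha$ vanishes for reasons of dimension. So $q^*\chi$ is a
cocycle, and it is enough to treat one $z$. Choose $0=t_0<\dots<t_r=1$ with
$r\geq2$, and tubes $U_i$ containing $N_t$ for all $t\in[t_{i-1},t_i]$. Let
$\Sigma_i$ be the part of $\Sigma$ over this interval, and regard
$z_i:=z_{N_{t_i}}$ as a cycle in the fiber over $t_i$. The boundary of a
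relative fundamental cycle of $\Sigma_i$ is a fundamental cycle of
$\partial\Sigma_i$. After adding a chain in $\partial\Sigma_i$, we therefore
get a relative fundamental cycle $c_i$ with $\partial c_i=z_i-z_{i-1}$. Then
$z:=\sum_ic_i$ is a fundamental cycle of $\Sigma$.

Let $(N_t,\theta(t))$ be a horizontal lift. By Fubini's theorem and
\eqref{prim}, the change of $\theta_{U_i}$ over $[t_{i-1},t_i]$ is
$$
-\int_{t_{i-1}}^{t_i}\tilde\lambda_{U_i}(\dot N_t)\,dt
=-\int_{q_*c_i}\lambda_{U_i}
=-\chi(q_*c_i)-b_{U_i}(z_i)+b_{U_i}(z_{i-1})\mod\Z.
$$
By the definition of $\theta_{U_i}$ this says
$\theta(t_i)-\theta(t_{i-1})=-\chi(q_*c_i)$. Now sum over $i$.
\end{proof}

\begin{rema}
The restriction of $\chi$ to cycles is a differential character with curvature
$\alpha$, that is, a homomorphism $h$ from the $(n+1)$--cycles of $M$ to $S^1$
with $h(\partial c)=\bar\alpha(c)$. Conversely, since $S^1$ is divisible, every
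such $h$ extends to a cochain $\chi$ with $\delta\chi=\bar\alpha$. By
Proposition~\ref{hol} the holonomy of $\eta$ depends only on $h$. So the
construction also lets one prescribe the holonomy by a differential character
on $M$, a refinement due to \cite{DJNV24}.
\end{rema}

\end{document}
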